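\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{remark}[prop]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\xin}{\xi^{\rm in}}
\newcommand{\xf}{\xi^{\rm f}}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{The Kessler--Levine instability of autocatalytic fronts with cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study planar fronts for the autocatalytic reaction $\mathsf A+\mathsf B\to2\mathsf A$ when the reaction is switched off at concentrations of $\mathsf A$ below $\eps$. Kessler and Levine predicted in 1998 that such a cut-off makes the front transversely unstable once the ratio $D$ of the diffusivities is large enough. We prove that spectral instability for every $\eps\in(0,1)$. We also show that the threshold for the existence of positive eigenvalues is $D=2|\ln\eps|/(\ln|\ln\eps|-2+o(1))$ as $\eps\to0$, and that no such eigenvalues exist without a cut-off. The proof combines geometric desingularisation (``blow-up'') of the leading edge with sign properties of the linearised equations.
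\end{abstract}

\section{Introduction}

A reaction-diffusion equation that is obtained from a particle system loses its validity where the density drops below that of a single particle. Brunet and Derrida \cite{BD} therefore proposed to suppress the reaction at densities below a small value $\eps$. They found that this lowers the speed of the Fisher--KPP front by $\pi^2/(\ln\eps)^2$ to leading order, which Dumortier, Popovi\'c and Kaper \cite{DPK} proved by geometric desingularisation.

Popovi\'c, Ptashnyk and Sattar \cite{PPS} carried that approach over to pulled and pushed fronts of the Burgers-FKPP equation. Their argument has three ingredients. A blow-up replaces the cut-off by a prescribed exit value for the logarithmic slope of the profile. The passage of that slope past an equilibrium measures $|\ln\eps|$. Finally, a variational equation transports the dependence on parameters from the bulk of the front to its leading edge.

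Here, we use these ingredients to decide a question of stability. We consider the system
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}=\Delta u+uv\,H(u-\eps),\qquad
\frac{\partial v}{\partial t}=D\Delta v-uv\,H(u-\eps),\qquad (x,y)\in\mathbb R^2,
\end{equation}
where $H$ is the Heaviside function. It describes an autocatalyst $u$ invading a reactant $v$, or bacteria invading a nutrient. On the basis of particle simulations and a non-rigorous stability calculation, Kessler and Levine \cite{KL} predicted that the cut-off changes the dynamics qualitatively. In their scenario, the planar front is stable for $\eps=0$, but for $\eps>0$ it is unstable to long transverse waves when $D$ is large. We know of no proof of that prediction, and of no earlier derivation of the threshold obtained below.

The closest earlier results are the following. For $\eps=0$, fronts exist precisely for speeds $c\ge2$ \cite{BN}, and their one-dimensional stability is known for $D$ close to $1$ \cite{FG}. For $\eps>0$, Equation~\eqref{pde} is a combustion system with ignition temperature $\eps$ and Lewis number $1/D$. Fronts in such systems were constructed in \cite{BNS}; for general kinetics, they need not be unique when $D>1$ \cite{Bon}. Transverse instability was derived formally for large activation energy in \cite{Siv}, and located numerically for cubic autocatalysis in \cite{MCK}. It is also known for stepwise kinetics, where the front and its dispersion relation are explicit \cite{BGKS,ABLZ}. Neither is explicit for \eqref{pde}.

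We set $\xi=c(x-ct)$ with $c>0$, and we write $u=U(\xi)$ and $v=c^2W(\xi)$. With
\[
\delta=\frac1D\quad\text{and}\quad\mu=\frac1{Dc^2},
\]
the travelling wave equations are
\begin{equation}\label{tw}
U''+U'+UW\,H(U-\eps)=0,\qquad W''+\delta W'-\mu UW\,H(U-\eps)=0.
\end{equation}
A \emph{front} is a positive $C^1$ solution with $(U,W)(-\infty)=(1,0)$ and $(U,W)(\infty)=(0,c^{-2})$. Integration of $(e^\xi U')'=-e^\xi UWH$ shows that $U'<0$. We fix the translation by $U(0)=\eps$, so that $U=\eps e^{-\xi}$ for $\xi\ge0$.

Perturbing $(U,W)$ by $e^{\lambda t+iky}(\phi,\psi)(\xi)$ and linearising, we obtain, for $\xi\ne0$,
\begin{equation}\label{ev}
\begin{aligned}
\phi''+\phi'+(W\phi+U\psi)\mathbf 1_{\{\xi<0\}}&=s_1\phi,& s_1&=(\lambda+k^2)/c^2,\\
\psi''+\delta\psi'-\mu(W\phi+U\psi)\mathbf 1_{\{\xi<0\}}&=s_2\psi,& s_2&=(\delta\lambda+k^2)/c^2.
\end{aligned}
\end{equation}
The functions $\phi$ and $\psi$ are continuous. Since the perturbation displaces the line $\{u=\eps\}$, their derivatives jump at $\xi=0$ by
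\begin{equation}\label{jump}
[\phi']=-W(0)h\quad\text{and}\quad[\psi']=\mu W(0)h,\qquad\text{where }h=\phi(0).
\end{equation}
We call $\lambda$ an \emph{eigenvalue} at wave number $k\in\mathbb R$ if \eqref{ev}--\eqref{jump} has a non-trivial bounded solution. Translation invariance yields the eigenvalue $\lambda=0$ at $k=0$.

Our first result establishes the instability that was predicted in \cite{KL}.

\begin{thm}\label{thm1}
Let $\eps\in(0,1)$. For every $D>0$, Equation~\eqref{pde} has exactly one front, and its speed lies in $(0,2)$. Let $d_\perp=d_\perp(\eps,D)$ be the transverse diffusion coefficient defined in \eqref{dperp}. If $d_\perp<0$, then there is a positive eigenvalue
\[
\lambda(k)=-d_\perp k^2+\OO(k^4),
\]
with an exponentially decaying eigenfunction, for all small $k\neq0$. Moreover, $\lim_{D\to\infty}d_\perp/D<-\frac12$. In particular, the front is unstable for all sufficiently large $D$.
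\end{thm}

Our second result locates the onset of that instability.

\begin{thm}\label{thm2}
Write $L=|\ln\eps|$. For every $\gamma>0$, there exists $\eps_0>0$ such that the following holds for $\eps\in(0,\eps_0)$.
\begin{enumerate}
\item[(i)] If $D\ge\dfrac{2L}{\ln L-2-\gamma}$, then $d_\perp<0$, so that there is a positive eigenvalue for all small $k\ne0$.
\item[(ii)] If $1\le D\le\dfrac{2L}{\ln L-2+\gamma}$, then $d_\perp>0$, and there is no real eigenvalue $\lambda\ge0$ at any wave number, except for $(\lambda,k)=(0,0)$.
\end{enumerate}
Furthermore, $c/J^{-1}(L/D)\to1$ as $\eps\to0$, uniformly in $D\ge1$, where $J:(0,2)\to(0,\infty)$ is the increasing bijection
\begin{equation}\label{J}
J(c)=-\frac12\ln\Big(1-\frac{c^2}4\Big)-1+\frac{\sqrt{4-c^2}}c\arcsin\frac c2.
\end{equation}
\end{thm}

\begin{remark}
The positive eigenvalues are due to the cut-off. For $\eps=0$, there are none in the natural weighted space, whatever the values of $D$ and $k$; see Proposition~\ref{nocut}.
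\end{remark}

\begin{remark}
Theorem~\ref{thm2}(ii) excludes stationary (``cellular'') instabilities, which are the type predicted in \cite{KL}. It makes no assertion about non-real eigenvalues.
\end{remark}

In Section~\ref{sec:blow}, we desingularise \eqref{tw} and construct the front. Theorems~\ref{thm1} and~\ref{thm2} are proven in Sections~\ref{sec:one} and~\ref{sec:two}, respectively. Section~\ref{sec:disc} describes the mechanism and the questions that remain, and Appendix~\ref{app} treats the case $\eps=0$.

\section{Geometric desingularisation}\label{sec:blow}

We use the abbreviations
\[
\theta=c^2=\frac\delta\mu,\qquad \eta=1-\frac\theta4,\qquad Z=U+U',\qquad R=1-\theta W.
\]
Along a front, $Z$ is monotone and $W'+\delta W+\mu Z$ is constant. The limits at $-\infty$ then give
\begin{equation}\label{first}
W'=\mu(1-Z)-\delta W=\mu(R-Z).
\end{equation}
Following \cite{DPK,PPS}, we put $(U,U',\eps)=\bar r(\bar u,\bar v,\bar\eps)$ and work in the charts $K_1=\{\bar u=1\}$ and $K_2=\{\bar\eps=1\}$. The variable $W$ is not blown up.

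\subsection{Dynamics in chart $K_2$ (``Inner region'')}

Let $U=\eps u_2$ and $U'=\eps v_2$. For $u_2<1$, we have $u_2'=v_2$ and $v_2'=-v_2$. Hence, $U\to0$ if and only if $v_2=-u_2$. In that case, $Z\equiv0$, and \eqref{first} yields $W\to\mu/\delta=c^{-2}$ for any value of $W(0)$. The inner region thus imposes the single condition that $U'/U=-1$ when $U=\eps$.

\subsection{Dynamics in chart $K_1$ (``Outer region'')}

Let $U=r_1$ and $U'=r_1v_1$. In terms of $\ell=-\ln r_1$ and $p=-v_1$, we have $Z=e^{-\ell}(1-p)$ and
\begin{equation}\label{K1}
\ell'=p,\qquad p'=g:=W-p(1-p),\qquad W'=\mu(1-Z)-\delta W.
\end{equation}
We study \eqref{K1} for $\mu>0$ and $\delta\ge0$. With $a=1-2p$ and $q=W'/W$, there holds
\begin{equation}\label{ids}
g=W-\frac14+\frac{a^2}4,\qquad g'=W'-ag,\qquad W''+\delta W'=\mu UW,\qquad q'=\mu U-q^2-\delta q.
\end{equation}

The origin of \eqref{K1} has the eigenvalues $-1$, $-\nu-\delta$ and $\nu$, where $\nu>0$ solves $\nu^2+\delta\nu=\mu$. Let $\Gamma$ be the branch of its unstable manifold on which $W>0$, followed for as long as $p\le1$. Near the origin, $\Gamma$ is a graph over $p$ which is analytic in $(p,\mu,\delta)$, with
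\begin{equation}\label{local}
\ell=p/\nu+\OO(p^2),\qquad W=(1+\nu)p+\OO(p^2),\qquad q=\nu+\OO(p).
\end{equation}

\begin{lem}\label{orbit}
Along $\Gamma$, we have $W'>0$, $g>0$, $q'<0$, and
\begin{equation}\label{slow}
(a-\delta)g\le W'\le\mu R\le\mu\min\{1,\eta+a^2\}.
\end{equation}
If $\theta<4$, then $\Gamma$ reaches $\{p=1\}$. If $\theta\ge4$, then $p<\frac12$ throughout, and $(\ell,W)\to(\infty,1/\theta)$.
\end{lem}

\begin{proof}
The quantities $W$, $W'$ and $g$ are positive near the origin, and they remain so by \eqref{ids}. The functions $q'$ and $E=W'-(a-\delta)g$ tend to zero at $-\infty$ and satisfy
\[
q''=-(2q+\delta)q'-\mu pU\quad\text{and}\quad E'=-aE+2g^2+\mu UW.
\]
Variation of constants from $-\infty$ gives $q'<0<E$. The other bounds in \eqref{slow} follow from $Z\ge0$ and $W>p(1-p)$.

If $p<1$ for all $\xi$, then $\ell\to\infty$, and $W\to1/\theta\in(0,\infty]$ by \eqref{first}. For $\theta<4$, this makes $g$ eventually larger than a positive constant, which is a contradiction. For $\theta\ge4$, we have $W<\frac14$, since $R>0$; hence, $g>0$ excludes $p=\frac12$.
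\end{proof}

For $0\le\delta<4\mu$, let $\Lambda(\mu,\delta)$ denote the value of $\ell$ at which $\Gamma$ meets $\{p=1\}$; we place that point at $\xi=0$. The intersection is transverse, so $\Lambda$ is analytic. Matching the two charts, we see that fronts correspond bijectively to solutions $\mu>\delta/4$ of
\begin{equation}\label{match}
\Lambda(\mu,\delta)=L.
\end{equation}
Two estimates will be used repeatedly. First, $d\ell/dp=p/g$ and \eqref{slow} imply
\begin{equation}\label{lower}
\frac{d\ell}{dp}\ge\frac{p\,(a-\delta)_+}{\mu(\eta+a^2)}.
\end{equation}
Second, we have the saddle-node passage estimate that underlies \cite{DPK,PPS}:
\begin{equation}\label{passage}
W(\xi)\ge\tfrac14+w\ \text{ with }w>0\text{ and }\xi\le0\quad\Longrightarrow\quad|\xi|\le\pi/\sqrt w.
\end{equation}
Indeed, $p'\ge(p-\frac12)^2+w$ on $[\xi,0]$ in that case.

\subsection{Variational equations}

We parametrise $\Gamma$ by $p$, and we let an overdot denote the derivative at fixed $p$ in a direction $(\dot\mu,\dot\delta)$. Primes continue to denote derivatives in $\xi$. Differentiating $d\ell/dp=p/g$ and $dW/dp=W'/g$, we find that $X=-\dot\ell$ and $Y=\dot W$ vanish at $-\infty$ and solve
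\begin{equation}\label{var}
X'=\frac pgY,\qquad Y'=-\mu ZX-\Big(\frac{W'}g+\delta\Big)Y+S,
\end{equation}
where $S=\dot\mu(1-Z)-\dot\delta W$. We will require the two quantities
\begin{equation}\label{AB}
A=-(\mu\partial_\mu+\delta\partial_\delta)\Lambda\quad\text{and}\quad B=-\mu\partial_\mu\Lambda.
\end{equation}
They equal $X(0)$ for $S=W'$ and for $S=\mu(1-Z)$, respectively.

Let $(\zeta,\Psi)$ solve the adjoint problem
\begin{equation}\label{adj}
\zeta'=\mu Z\Psi,\qquad\Psi'=\Big(\frac{W'}g+\delta\Big)\Psi-\frac pg\zeta,\qquad\zeta(0)=1,\quad\Psi(0)=0.
\end{equation}
For any $S$ and any solution of \eqref{var}, the function $\Pi=\zeta X+\Psi Y$ satisfies $\Pi'=\Psi S$. Hence,
\begin{equation}\label{green}
X(0)=\Pi(\xi)+\int_\xi^0\Psi S.
\end{equation}

\begin{prop}\label{unique}
We have $B>0$. For each $\delta\ge0$, the map $\Lambda(\cdot,\delta)$ is a bijection from $(\delta/4,\infty)$ onto $(0,\infty)$. Moreover, $\Lambda\to0$ as $\mu\to\infty$, uniformly for bounded $\delta$.
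\end{prop}

\begin{proof}
Take $(\dot\mu,\dot\delta)=(\mu,0)$. Differentiation of $dW/dp=qW/g$ and $dq/dp=(\mu U-q^2-\delta q)/g$ gives
\[
X'=\frac pgY,\qquad Y'=W\dot q+q\Big(1-\frac Wg\Big)Y,\qquad\dot q'=\mu U(1+X)-\frac{q'}gY-(2q+\delta)\dot q.
\]
Since $q'<0$, that system is cooperative, with a non-negative inhomogeneity. By \eqref{local} and $\dot\nu>0$, all of $X$, $Y$ and $\dot q$ are positive for small $p$. They hence remain positive, which shows $B>0$.

As $\mu\downarrow\delta/4$, we have $\Lambda\to\infty$. For $\delta>0$, this follows from Lemma~\ref{orbit} and continuous dependence; for $\delta=0$, it follows from \eqref{lower}.

While $\ell\le1$, we have $q^2+\delta q>\mu/e$, whence $q\ge q_*$ with $q_*\to\infty$ as $\mu\to\infty$. As $W\ge g$, it follows that $g'\ge(q_*-1)g$. Two integrations yield $p\ge(q_*-1)\ell$. Thus, $\Lambda\le1/(q_*-1)$ once $q_*>2$.
\end{proof}

\subsection{Singular orbit}\label{sec:sing}

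In the plane $\{r_1=0\}$, Equation~\eqref{K1} becomes $p'=W-p(1-p)$, $W'=\mu(1-\theta W)$, which is slow-fast for small $\mu$. Its singular orbit follows the attracting branch
\[
p=p_0(W):=\tfrac12-\sqrt{(\tfrac14-W)_+}
\]
up to the fold at $(p,W)=(\frac12,\frac14)$, and then jumps to $\{p=1\}$. That fold takes the place of the saddle-node equilibrium in \cite{DPK,PPS}; a related turning point occurs in the formal theory of cut-off fronts in a prescribed gradient \cite{CKL}. The slow segment gives rise to the integrals
\[
I_n(\theta)=\int_0^{1/4}\frac{p_0(W)\,dW}{(1-\theta W)^n},\qquad n=1,2.
\]
The substitution $W=\frac14-z^2$ shows that $\theta I_1=J(c)$. Moreover, $I_1\ge I_1(0)=\frac1{24}$ and $\frac d{d\theta}(\theta I_1)=I_2>0$. The product $\eta I_2$ lies between two positive constants for $\theta\in[0,4)$, and
\begin{equation}\label{Iasym}
J=\tfrac12|\ln\eta|-1+o(1)\quad\text{and}\quad\eta I_2\to\tfrac18\qquad\text{as }\eta\to0.
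\end{equation}

\section{Proof of Theorem~\ref{thm1}}\label{sec:one}

We use two standard facts on linear systems $\mathbf y'=\mathcal A(\xi)\mathbf y$ for which $\mathcal A(\xi)\to\mathcal A_-$ as $\xi\to-\infty$.
\begin{enumerate}
\item[(F1)] If $\mathcal A_-$ is hyperbolic, then the solutions that are bounded at $-\infty$ decay exponentially there. Their values at $\xi$ form a subspace which converges to the unstable subspace of $\mathcal A_-$ \cite{Cop}.
\item[(F2)] Let $\mathcal A$ be analytic in a parameter $s$, with uniformly exponential convergence, and let $(\kappa(s),\mathbf e(s))$ be an analytic eigenpair of $\mathcal A_-$. Locally in $s$, there is then a solution $e^{\kappa\xi}(\mathbf e+\OO(e^{\nu'\xi}))$, with $\nu'>0$, which is analytic in $s$. The bounds are locally uniform in additional parameters. This is the gap lemma \cite{GZ,KS}.
\end{enumerate}

We define
\begin{equation}\label{dperp}
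d_\perp=1-(D-1)\frac{1+A}{2B}.
\end{equation}
The following proposition makes rigorous, for \eqref{pde}, the classical heuristic that links long-wave stability to the dependence of the speed on curvature; see, e.g., \cite{HM}.

\begin{prop}\label{evans}
If $d_\perp<0$, then there is a positive eigenvalue $\lambda(k)=-d_\perp k^2+\OO(k^4)$ for small $k\ne0$, and its eigenfunction decays exponentially.
\end{prop}

\begin{proof}
At $s=(s_1,s_2)=0$, the spatial exponents of \eqref{ev} at $-\infty$ are $0$, $\nu$, $-1$ and $-\nu-\delta$. Let $\mathcal E(s)$ be the span of the solutions $\mathbf y_0$ and $\mathbf y_\nu$ which (F2) associates with the first two. For small real $s$ with $s_1\ge0$, it is the space of solutions that are bounded at $-\infty$; these decay if $s_1>0$. For $\xi>0$, we prescribe
\begin{equation}\label{right}
\phi=\phi(0)e^{-\kappa_1\xi},\quad\psi=\psi(0)e^{-\kappa_2\xi},\qquad
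\kappa_1=\tfrac12+\sqrt{\tfrac14+s_1},\quad\kappa_2=\tfrac\delta2+\sqrt{\tfrac{\delta^2}4+s_2}.
\end{equation}
Regard $h$ in \eqref{jump} as a given number. Continuity and the two jumps then form four linear equations for four coefficients.

That system is non-singular at $s=0$. Indeed, let $h=0$. The flux
\begin{equation}\label{flux}
F=\mu(\phi'+\phi)+\psi'+\delta\psi
\end{equation}
is constant, and it vanishes at $+\infty$. On $\mathcal E(0)$, we have $F=\mu\phi(-\infty)$, which is zero only for multiples of $(U',W')$. Such a multiple must satisfy $\phi'+\phi=0$ at $0^-$. It is therefore trivial, since $U''+U'=-\eps W(0)$ there.

Consequently, for $h=-\eps$ and small $s$, there is a unique solution $(\phi,\psi)(\xi;s)$. It is analytic in $s$, real for real $s$, and equal to $(U',W')$ at $s=0$. The remaining condition $h=\phi(0)$ reads $\mathcal D(s):=1+\phi(0;s)/\eps=0$.

To differentiate $\mathcal D$, let $(c_1,c_2)$ be close to $(1,\delta)$. Let $(\hat U,\hat W)$ be the front with parameters $\hat\mu=\mu c_2/(\delta c_1^3)$ and $\hat\delta=c_2/c_1$, and with the cut-off given by \eqref{match}. The functions
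\[
\tilde U(\xi)=\frac{c_2}{\delta c_1}\hat U(c_1\xi)\quad\text{and}\quad\tilde W(\xi)=c_1^2\hat W(c_1\xi)
\]
solve
\[
\tilde U''+c_1\tilde U'+\tilde U\tilde W\mathbf 1_{\{\xi<0\}}=0,\qquad
\tilde W''+c_2\tilde W'-\mu\tilde U\tilde W\mathbf 1_{\{\xi<0\}}=0.
\]
Their limit at $+\infty$ is $(0,\mu/\delta)$, independently of $(c_1,c_2)$.

Hence, $\partial_{s_j}(\phi,\psi)+\partial_{c_j}(\tilde U,\tilde W)$, evaluated at $s=0$ and $(c_1,c_2)=(1,\delta)$, solves the problem with $s=0$ and $h=0$, and it decays at $+\infty$. It is bounded at $-\infty$, because the coefficient of $\mathbf y_0$ vanishes at $s=0$. By the above, it is zero. Therefore,
\[
\partial_{s_j}\mathcal D(0)=-\partial_{c_j}\ln\tilde U(0)=\partial_{c_j}\Big[\Lambda(\hat\mu,\hat\delta)-\ln\frac{c_2}{\delta c_1}\Big].
\]
By \eqref{AB}, this equals $2B+1+A$ for $j=1$ and $-D(1+A)$ for $j=2$. Substituting for $s$, we obtain
\[
c^2\mathcal D=2B\,(\lambda+d_\perp k^2)+\OO(|\lambda|^2+k^4).
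\]
Since $B>0$, the implicit function theorem completes the proof.
\end{proof}

Existence and uniqueness of the front follow from \eqref{match} and Proposition~\ref{unique}. Now, fix $\eps$ and let $D\to\infty$. Proposition~\ref{unique} includes $\delta=0$, so the solution $\mu$ of \eqref{match} converges to some $\mu_0>0$. Both $A$ and $B$ then tend to $B_0=B(\mu_0,0)>0$. Thus, $d_\perp/D\to-(1+B_0)/(2B_0)<-\frac12$, and Theorem~\ref{thm1} is proven.

\section{Proof of Theorem~\ref{thm2}}\label{sec:two}

Throughout this section, we consider a sequence of fronts with $\eps\to0$ and $D\ge1$ along which
\begin{equation}\label{rho}
\rho:=Le^{-2-2L/D}\to\rho_\infty\in[0,\infty].
\end{equation}
Limits are taken along that sequence, and the constants in $\lesssim$ and $\OO$ are uniform along it. By Proposition~\ref{unique}, $\mu$ is bounded. Since $\Lambda$ is continuous on $\{0\le\delta<4\mu\}$, we may pass to a subsequence that lies in one of three regimes:
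\[
\text{(I)}\ \ \delta\to\delta_\infty\in(0,1],\ \eta\to0;\qquad
\text{(II)}\ \ \mu\to0,\ \eta\le\mu^{3/2};\qquad
\text{(III)}\ \ \mu\to0,\ \eta\ge\mu^{3/2}.
\]
In each regime, we will choose an entry point $\xin$ into the leading edge, and we write $t=\xi-\xin$.

\subsection{Bounded diffusivity ratio: regime (I)}

\begin{lem}\label{regI}
Let $\omega=\frac14\min\{\delta_\infty,\frac15\}$. There is a point $\xin$, at a fixed distance to the right of $\{a=\omega\}$, such that
\[
\tfrac12\le\zeta\le1,\qquad0\le\Psi\lesssim e^{\omega t},\qquad\sqrt U\le e^{-4\omega t}\qquad\text{on }[\xin,0].
\]
Moreover, $A=\OO(1)$ and $B=\int_{\xin}^0\mu(1-Z)\Psi+\OO(1)$.
\end{lem}

\begin{proof}
On the limiting orbit, which has $\theta=4$, we have $p\to\frac12$. Hence, at the point $\xi_1$ where $a=\omega$, the quantities $1/g$, $X$ and $Y$ are bounded for both variations in \eqref{AB}. Also, $|\xi_1|\to\infty$.

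Let $t_1=\xi-\xi_1\ge0$. From $p\ge\frac25$ and \eqref{ids}, we obtain $\sqrt U\le e^{-4\omega t_1}$, $W'\lesssim e^{-2\omega t_1}$, and $g'\ge-\omega g$. Thus, $1/g\lesssim e^{\omega t_1}$. We solve \eqref{adj} backwards from $0$. As long as $\zeta>0$, we have $\zeta\le1$ and
\[
0\le\Psi(\xi)\le\int_\xi^0\frac{e^{-\delta(z-\xi)}}{g(z)}\,dz\lesssim e^{\omega t_1},\qquad
1-\zeta=\int_\xi^0\mu Z\Psi\lesssim e^{-\omega t_1}.
\]
We may hence take $\xin=\xi_1+T$, with $T$ a large constant. The coefficients of \eqref{var} are bounded on $[\xi_1,\xin]$, so $\Pi(\xin)=\OO(1)$. The statements on $A$ and $B$ now follow from \eqref{green}.
\end{proof}

\subsection{Large diffusivity ratio: regimes (II) and (III)}

We now define $\xin$ by $p(\xin)=\mu^{1/4}$, and we put $\chi=W'\Psi$. The symbol $\tau$ stands for any quantity that is $\OO(\mu^n)$ for every $n$, uniformly in $\xi$. Recall that $\delta<4\mu$.

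\begin{lem}\label{layer}
In regimes (II) and (III), we have $\ell(\xin)=\OO(\mu^{-1/2})$, $W(\xin)\le2\mu^{1/4}$, and $g(\xin)\le2\mu$. On $[\xin,0]$, there holds
\begin{equation}\label{edge}
e^{\delta t}\sqrt U\le\tau e^{-\mu^{1/4}t/4},\quad R=(1+o(1))e^{-\delta t},\quad W'=(1+\tau)\mu R,\quad\zeta=1+\tau,\quad0\le\chi\le1.
\end{equation}
The functions $\zeta$ and $\Psi$ are positive and bounded on $(-\infty,0)$, with $\int_{-\infty}^{\xin}\Psi=\OO(\mu^{-7/4})$. Finally,
\begin{equation}\label{ABint}
A=\int_{\xin}^0\chi+\OO(\mu^{-3/4})\quad\text{and}\quad B=(1+\tau)\int_{\xin}^0\frac\chi R+\OO(\mu^{-3/4}).
\end{equation}
\end{lem}

\begin{proof}
\emph{The profile.} By \eqref{slow}, $g\le2\mu$ for $\xi\le\xin$, whence $W(\xin)\le2\mu^{1/4}$. By \eqref{lower}, $\ell(\xin)\gtrsim\mu^{-1/2}$. On the part of $(-\infty,\xin]$ where $\ell\ge1$, Equation~\eqref{first} gives $W'\ge\mu/2$. That part has length at most $4\mu^{-3/4}$, so $\ell(\xin)\le1+4\mu^{-1/2}$. Integrating \eqref{first} and using $W\le p+g$, we obtain
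\begin{equation}\label{oneZ}
\int_{-\infty}^{\xin}(1-Z)\le\frac{W(\xin)}\mu+4\big(\ell(\xin)+\mu^{1/4}\big)=\OO(\mu^{-3/4}).
\end{equation}
For $t\ge0$, we have $U\le U(\xin)e^{-\mu^{1/4}t}$, with $U(\xin)=\tau$, and $R'=-\delta R+\delta Z$. Together with \eqref{first}, these imply the first three statements in \eqref{edge}. Since $W\le1+\mu t$, they also give $\int_{\xin}^0\mu U(1+W)/W'=\tau$.

\emph{The adjoint for $\xi\ge\xin$.} By \eqref{adj} and \eqref{ids},
\[
\chi(\xi)=\int_\xi^0\zeta p\,\frac{W'}g\exp\Big[-\int_\xi^z\Big(\frac{W'}g+\frac{\mu UW}{W'}\Big)\Big]dz.
\]
Going backwards from $0$, we thus have $0\le\chi\le1$ as long as $\zeta>0$. Then, $1-\zeta\le\int\mu Z/W'=\tau$, which completes \eqref{edge}.

Let $\xin\le\xi<\tilde\xi$, with $a(\tilde\xi)>\delta$. As $p$ is increasing, the above formula and \eqref{slow} yield
\begin{equation}\label{chi}
(1+\tau)p(\xi)(1-e^{-\Omega})\le\chi(\xi)\le p(\tilde\xi)+e^{-\Omega},\qquad
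\Omega:=\int_\xi^{\tilde\xi}\frac{W'}g\ge\frac1\mu\int_{p(\xi)}^{p(\tilde\xi)}\frac{(a-\delta)^2}{\eta+a^2}\,dp.
\end{equation}
Taking $p(\tilde\xi)=\frac14$, we find that $\sigma=\Psi/\zeta$ satisfies $0<\sigma(\xin)<1/(2\mu)$.

\emph{The adjoint for $\xi\le\xin$.} Here, $q\ge q(\xin)\ge\mu^{3/4}/4$ and $W\ge p/2$, so $g'\ge\mu^{3/4}p/8-g$. Thus, $g-8\mu p$ has a positive derivative at any of its zeros. Since $g/p\to\nu>8\mu$ at $-\infty$, we conclude that $g>8\mu p$. Now,
\[
\sigma'=\Big(\frac{W'}g+\delta\Big)\sigma-\frac pg-\mu Z\sigma^2,\qquad\text{where}\quad\frac{W'}g+\delta\ge a\ge\frac34.
\]
The right-hand side is negative at $\sigma=0$ and positive at $\sigma=1/(2\mu)$. Hence, the interval $(0,1/(2\mu))$ is backward invariant, which gives $0<\zeta\le1$ and $0<\Psi<1/(2\mu)$.

We may therefore let $\xi\to-\infty$ in \eqref{green}. Then, \eqref{ABint} follows from \eqref{oneZ} and $0<W'\le\mu(1-Z)$. The bound on $\int\Psi$ follows from \eqref{oneZ} and $\int\mu Z\Psi\le1$.
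\end{proof}

In regime (III), the singular orbit of Section~\ref{sec:sing} determines both $\Lambda$ and its derivatives.

\begin{lem}\label{fold}
In regime (III), $\mu\Lambda=I_1+o(1)$, $\mu A=I_1+o(1)$, and $\mu B=(1+o(1))I_2$.
\end{lem}

\begin{proof}
Define $\xf$ by $a(\xf)=a^{\rm f}:=\mu^{1/20}\sqrt\eta$, and note that $a^{\rm f}\ge\mu^{4/5}\gg\delta$. On $[\xin,\xf]$, Equation~\eqref{slow} gives
\[
g\le2\mu(a+\eta/a)\le4\mu^{19/20}.
\]
Hence, $|p-p_0(W)|\le\sqrt g=\OO(\mu^{1/20})$. At $\xf$, the same estimate gives $g\le4\mu^{1/5}\eta$, so that
\begin{equation}\label{Wf}
W(\xf)=\tfrac14+\OO(\mu^{1/10}\eta).
\end{equation}
For $\xi\in[\xin,\xf]$, we apply \eqref{chi} with $p(\tilde\xi)=p(\xi)+a^{\rm f}/4$. Then, $\Omega\gtrsim\mu^{-1}\mu^{1/10}a^{\rm f}\ge\mu^{-1/10}$, and therefore $\chi=p_0(W)+\OO(\mu^{1/20})$.

Next, we bound the time spent near the fold. While $W\le\frac14+\mu^{1/10}\eta$, we have $R\ge\eta/2$ and $W'\ge\mu\eta/3$. By \eqref{Wf}, that stage lasts for $\OO(\mu^{-9/10})$ beyond $\xf$. By \eqref{passage}, the remaining time is at most $\pi\mu^{-4/5}$. Hence, $|\xf|=o(1/\mu)$, and $R=(1+o(1))\eta$ on $[\xf,0]$.

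It follows that $(-\infty,\xin]$ and $[\xf,0]$ contribute $o(1/\mu)$ to $\Lambda=\int p$ and to $A$, and $o(1/(\mu\eta))$ to $B$. On $[\xin,\xf]$, we substitute $\mu\,d\xi=(1+\tau)\,dW/(1-\theta W)$. Since
\[
\int_0^{W(\xf)}\frac{dW}{1-\theta W}\lesssim|\ln\mu|\quad\text{and}\quad\int_0^{W(\xf)}\frac{dW}{(1-\theta W)^2}\lesssim\frac1\eta,
\]
replacing $p$ and $\chi$ by $p_0(W)$ changes $\mu\Lambda$ and $\mu A$ by $o(1)$, and $\mu B$ by $o(1/\eta)$. By \eqref{Wf}, so does replacing the limits of integration by $0$ and $\frac14$. As $I_2\gtrsim1/\eta$, the lemma follows.
\end{proof}

\subsection{Leading-order asymptotics of $d_\perp$}

When $\eta\to0$, we define $\xi_\eta$ by $a(\xi_\eta)=\eta^{1/4}$.

\begin{lem}\label{tip}
If $\eta\to0$, then $\xi_\eta-\xin\to\infty$, $\ell(\xi_\eta)\gtrsim\eta^{-1/4}$, and $\mu\int_{\xi_\eta}^0\Psi\gtrsim1/(\mu\eta)$ in each regime.
\end{lem}

\begin{proof}
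From $W<1/\theta$, we have $g<\eta/\theta+a^2/4$. Thus, $g\le2\sqrt\eta$ for $\eta^{1/4}\le a\le2\eta^{1/4}$, and crossing that range takes a time of at least $\eta^{-1/4}/4$. This proves the first two claims.

Let $\mathcal I$ be the interval on which $\sqrt\eta\le a\le2\sqrt\eta$. There, $g\le2\eta$ and $W'\le5\mu\eta\le2\delta\eta$. Moreover, $g\le4\delta\sqrt\eta$; this follows from \eqref{slow} if $\sqrt\eta\ge2\delta$, and from $g\le2\eta$ otherwise. Hence, $|\mathcal I|\ge1/(8\delta)$.

On $\mathcal I$, we have $\Psi\ge0$ and $\zeta p\ge\frac18$. Wherever $\Psi\le1/(64\delta\eta)$, Equation~\eqref{adj} therefore gives $-\Psi'\ge1/(32\eta)$. Thus, $\Psi\ge1/(512\delta\eta)$ on the left half of $\mathcal I$, which proves the last claim.
\end{proof}

\begin{prop}\label{limit}
There holds $d_\perp\to1-\rho_\infty$ and $c/J^{-1}(L/D)\to1$. If $\rho_\infty<\infty$, then $\eta=o(\mu)$.
\end{prop}

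\begin{proof}
In regime (I), we have $\rho_\infty=0$. Lemmas~\ref{regI} and~\ref{tip} show that $A=\OO(1)$ and $B\to\infty$, whence $d_\perp\to1$.

In regime (II), $D\sim1/(4\mu)$, and \eqref{lower} gives
\[
\frac LD\ge\frac\theta4\int_\delta^1\frac{(1-a)(a-\delta)}{\mu^{3/2}+a^2}\,da=\Big(\frac34+o(1)\Big)\ln D.
\]
Therefore, $\rho=e^{-2}D\,(L/D)e^{-2L/D}\to0$. By \eqref{edge}, $R\le\eta/2$ after a time $t=\OO(\mu^{-1}|\ln\eta|)$, and then $W\ge\frac14+\frac\eta8$. Using \eqref{passage}, we find
\begin{equation}\label{AII}
D\int_{\xin}^0\chi\le D|\xin|\lesssim\frac1\mu\Big(\frac{|\ln\eta|}\mu+\frac1{\sqrt\eta}\Big)=o\Big(\frac1{\mu\eta}\Big).
\end{equation}
By \eqref{ABint} and Lemma~\ref{tip}, $d_\perp\to1$. In both of these regimes, $c\to2$, $L/D\to\infty$, and $\eta=o(\mu)$.

In regime (III), Lemma~\ref{fold} yields
\[
\frac LD=J(c)+o(\theta)\quad\text{and}\quad1-d_\perp=(1+o(1))\frac L{2\theta I_2}.
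\]
The first relation gives the statement on $c$, since $J(c)\sim c^2/24$ for small $c$. We may assume that $\eta$ converges. If its limit is positive, then $L/D$ is bounded, and both $\rho$ and $1-d_\perp$ tend to infinity. If $\eta\to0$, then \eqref{Iasym} shows that
\begin{equation}\label{gain}
\rho\sim\eta L\sim1-d_\perp.
\end{equation}
In that case, $\mu L\to\infty$, so $\rho_\infty<\infty$ implies $\eta=o(\mu)$.
\end{proof}

\subsection{Absence of real eigenvalues below the threshold}

It remains to treat all wave numbers. Let $s_1,s_2>0$, and write $\phi=U\alpha$ and $b=-\psi=W\beta$. Along $\Gamma$, Equation~\eqref{ev} becomes
\begin{equation}\label{rel}
\alpha''+a_1\alpha'=s_1\alpha+W\beta,\qquad\beta''+a_2\beta'=s_2\beta-\mu U\alpha,
\end{equation}
where $a_1=a$ and $a_2=\delta+2q$.

If $\phi$ and $\psi$ are bounded at $-\infty$, then so are $\alpha$ and $\beta$. Indeed, the operator $\partial_\xi^2+\delta\partial_\xi-\mu U-s_2$ maps $b$ to $-\mu W\phi$ and $W$ to $-s_2W$. By the maximum principle, $|b|$ is then bounded by a multiple of $W$.

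The opposite signs of the couplings in \eqref{rel} give it the structure of a cyclic system with negative feedback, cf.~\cite{MPS}. We exploit that structure through a Riccati equation.

\begin{lem}\label{ric}
The solutions of \eqref{rel} that are bounded at $-\infty$ satisfy
\begin{equation}\label{graph}
\alpha'=M_1\alpha+N_1\beta,\qquad\beta'=M_2\beta-N_2\alpha
\end{equation}
along all of $\Gamma$, with positive functions $M_i$ and $N_i$. Moreover, $qN_1<g$.
\end{lem}

\begin{proof}
The limit of \eqref{rel} at $-\infty$ is triangular and hyperbolic. Its unstable subspace has the form \eqref{graph}, where $M_i$ is the positive root of $M^2+a_i(-\infty)M=s_i$. By (F1), Equation~\eqref{graph} holds near $-\infty$ with convergent coefficients. These satisfy
\begin{equation}\label{riccati}
\begin{gathered}
M_i'=s_i+N_1N_2-(a_i+M_i)M_i,\\
N_1'=W-(a_1+M_1+M_2)N_1,\qquad N_2'=\mu U-(a_2+M_1+M_2)N_2.
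\end{gathered}
\end{equation}
All terms in parentheses have positive limits at $-\infty$. Variation of constants hence gives first $N_i>0$, and then $M_i>0$, on the maximal interval of existence. Given these signs, \eqref{riccati} bounds first $N_i$, and then $M_i$, by solutions of linear equations, so there is no blow-up.

Finally, $G=g-qN_1$ is bounded at $-\infty$ and solves $G'=-aG+N_1[q(M_1+M_2)-q']$. As $q'<0$, it is positive.
\end{proof}

\begin{prop}\label{none}
If $\rho_\infty<1$, then, far enough along the sequence, there is no real eigenvalue $\lambda\ge0$ with $(\lambda,k)\ne(0,0)$.
\end{prop}

\begin{proof}
Suppose that such eigenvalues exist along a subsequence. Since $D\ge1$, we have $0<s_2\le s_1$. By Proposition~\ref{limit}, $\eta=o(\mu)$ and $\theta\to4$; in particular, $W<\frac12$.

\emph{Step 1: signs.} By \eqref{jump} and \eqref{right}, the eigenfunction satisfies
\begin{equation}\label{bc}
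\alpha'=(W+1-\kappa_1)\alpha\quad\text{and}\quad b'+\kappa_2b=\mu W\phi\qquad\text{at }\xi=0^-.
\end{equation}
With \eqref{graph}, this gives $(M_2+\kappa_2+q)\beta=(N_2+\mu U)\alpha$ at $0$. We may hence assume that $\alpha(0),\beta(0)>0$.

Let $\xi_*\in[-\infty,0)$ be minimal such that $\alpha>0$ on $(\xi_*,0]$. By \eqref{graph}, $\beta>0$ and $\alpha'>0$ on that interval, and also at $\xi_*$ if it is finite. In the latter case, $b'(\xi_*)=(q+M_2)b>0$.

Next, $m=M_1+\frac12-p$ is positive near $-\infty$ and solves $m'=s_1+N_1N_2-(W-\frac14)-m^2$. If $s_1\ge\eta/\theta$, then $m$ remains positive, so that $M_1(0)>\frac12$. However, \eqref{graph} and \eqref{bc} give $M_1(0)<W(0)$. Hence, $s_1<\eta/\theta\to0$.

\emph{Step 2: an integral inequality.} The flux $F$ in \eqref{flux} is continuous at $0$, and $F'=\mu s_1\phi-s_2b$. With $\bar b(\xi)=\int_\xi^\infty b$, we thus have
\begin{equation}\label{Fint}
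F=s_2\bar b-\mu s_1\int_\xi^\infty\phi.
\end{equation}
We now set
\[
X=\alpha-\frac pg\alpha'\quad\text{and}\quad Y=\frac{W'}g\alpha'-b-s_1\alpha.
\]
By \eqref{ids} and \eqref{rel}, $(\alpha'/g)'=-Y/g$. Using also $b'=\mu(U\alpha'+Z\alpha)-\delta b-F$, we find that $(X,Y)$ solves \eqref{var} with
\[
S=F-s_1(\alpha'+\delta\alpha).
\]
On $(\xi_*,0]$, therefore, $S\le s_1(\bar b-\delta\alpha)$. By \eqref{bc}, $X(0)=s_1\alpha(0)/(\kappa_1W(0))\ge s_1\alpha(0)$. If $\xi_*$ is finite, then $X<0$ and $Y=(qN_1/g-1)b<0$ there. Otherwise, $X$ and $Y$ vanish at $-\infty$.

Define
\[
Q=\min\Big\{\eta^{-2},\ \mu\int_{\xi_\eta}^0\Psi\Big\}\quad\text{and}\quad\Theta=\alpha(\xi_\eta)+\sqrt{U(\xi_\eta)}\,\alpha(0)>0,
\]
where $\alpha(\xi_\eta)$ is read as zero if $\xi_\eta\le\xi_*$. By Lemma~\ref{tip}, we have $Q\gtrsim1/(\mu\eta)$, so $\mu^2Q\to\infty$; moreover, $\theta Q\sqrt{U(\xi_\eta)}\le1$.

Let $\xi_0=\xi_*$ in regimes (II) and (III), and let $\xi_0=\max\{\xi_*,\xin\}$ in regime (I). Then, $\zeta,\Psi\ge0$ on $[\xi_0,0]$. As $\alpha$ is increasing, \eqref{green} yields
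\begin{equation}\label{key}
\theta Q\Theta\le\alpha(0)+\delta\int_{\xi_0}^0\Psi\alpha\le\frac{\Pi(\xi_0)}{s_1}+\int_{\xi_0}^0\Psi\bar b,
\end{equation}
where $\Pi(\xi_0)\le0$ whenever $\xi_0=\xi_*$.

\emph{Step 3: bounds on $b$.} On $(\xi_*,0]$, we have $\phi\le\sqrt U\,\Theta$ and $(b'+\delta b)'\ge-\mu W\phi$. Integrating backwards from \eqref{bc}, we obtain
\begin{equation}\label{b1}
b'+\delta b\le\mu\phi(0)+\mu\int_\xi^0\phi\le3\mu\Theta\,\frac{\sqrt U}p.
\end{equation}
For $\xi>0$, we have $b'+\delta b\le0$. If $\xi_*$ is finite, then \eqref{b1} also bounds $\delta b(\xi_*)$, since $b'(\xi_*)>0$.

Furthermore, $b\le\alpha''+\alpha'$, so $\int_{\xi_*}^zb\le\alpha'(z)+\alpha(z)$. Averaging over $z\in[\xi,\xi+1]$ gives
\begin{equation}\label{b2}
\int_{\xi_*}^\xi b\le2\Theta\qquad\text{for }\xi_*<\xi\le\xi_\eta-1.
\end{equation}

\emph{Step 4: regimes (II) and (III).} By \eqref{edge}, $\mu\int_{\xin}^\xi\Psi\lesssim1/(\mu R(\xi))$. We first claim that
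\begin{equation}\label{ratio}
\frac D{2Q}\int_{\xin}^0\chi\to\rho_\infty.
\end{equation}
In regime (II), this follows from \eqref{AII}. In regime (III), \eqref{slow} gives $g(\xi_\eta)=o(\sqrt\eta)$, whence $R(\xi_\eta)\sim\sqrt\eta$. The interval $[\xin,\xi_\eta]$ thus contributes $o(B)$ to $B\sim1/(8\mu\eta)$. Therefore, $Q\sim B$, and \eqref{ratio} follows from Proposition~\ref{limit}.

Let $j=be^{\delta t}/\mu$. By \eqref{b1} and \eqref{edge}, the total increase of $j$ to the right of $\max\{\xi_*,\xin\}$ is at most $\tau\Theta$. If $\xi_*\ge\xin$, then also $j(\xi_*)\le\tau\Theta$. In that case, $\int\Psi\bar b\le\tau\Theta D\int\chi=o(Q\Theta)$, which contradicts \eqref{key}.

Hence, $\xi_*<\xin$. Fix $\gamma'\in(0,1-\rho_\infty)$, and define $\xi_2$ by $a(\xi_2)=\gamma'$. On $[\xin,\xi_2]$, we have $b\ge j_*W'$, where $j_*=(1-o(1))(j(\xi_2)-\tau\Theta)_+$. Consequently, $(\alpha'-j_*g)'+a(\alpha'-j_*g)\ge0$, which gives $\alpha'\ge j_*(g-2\mu e^{-\gamma't})$ there. By integration,
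\[
\Theta\ge\alpha(\xi_2)\ge j_*\Big(\frac{1-\gamma'}2-o(1)\Big).
\]
Thus, $j\le\bar j:=\big(\frac2{1-\gamma'}+o(1)\big)\Theta$ on $[\xi_2,\infty)$, and $\bar b\le\bar je^{-\delta t}/\theta$ on that interval.

On $(\xi_*,\xi_2]$, we have $\bar b\lesssim\Theta$ by \eqref{b2}. Moreover, $\int_{-\infty}^{\xi_2}\Psi\lesssim\mu^{-2}=o(Q)$, by Lemma~\ref{layer} and because $R(\xi_2)\to\gamma'^2$. Now, \eqref{key} becomes
\[
\theta Q\le\Big(\frac2{1-\gamma'}+o(1)\Big)D\int_{\xin}^0\chi+o(Q).
\]
By \eqref{ratio}, this implies $\rho_\infty\ge1-\gamma'$, which contradicts the choice of $\gamma'$.

\emph{Step 5: regime (I).} If $\xi_*\ge\xin$, then \eqref{b1} and Lemma~\ref{regI} give $b\lesssim\Theta e^{-2\omega t}$ on $[\xi_*,\infty)$. Hence, \eqref{key} yields $Q\lesssim1$, which is a contradiction.

If $\xi_*<\xin$, then $\alpha$ and $b$ are $\OO(\Theta)$ in $L^1(\xin,\xin+1)$, by \eqref{b2}. They solve a second-order system with bounded coefficients, so their Cauchy data at $\xin$ are $\OO(\Theta)$. As before, $b\lesssim\Theta e^{-2\omega t}$ and $\int_{\xin}^0\Psi\bar b\lesssim\Theta$. By \eqref{Fint}, $F(\xin)=\OO(s_1\Theta)$.

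These Cauchy data lie in $\mathcal E(s)$. By (F2), they are within $\OO(s_1\Theta)$ of $\mathcal E(0)$. On $\mathcal E(0)$, the kernel of $F$ is spanned by $(U',W')$, for which $X$ and $Y+s_1\alpha$ vanish. All of this holds uniformly, since the orbits converge up to $\xin$. Thus, $X$ and $Y$, and hence $\Pi$, are $\OO(s_1\Theta)$ at $\xin$. Once again, \eqref{key} yields the contradiction $Q\lesssim1$.
\end{proof}

The hypotheses of Theorem~\ref{thm2}(i) and (ii) say that $\rho\ge e^\gamma$ and $\rho\le e^{-\gamma}$, respectively. If any assertion of the theorem failed for arbitrarily small $\eps$, it would fail along a sequence as in \eqref{rho}. Propositions~\ref{evans}, \ref{limit} and~\ref{none} exclude that, which proves Theorem~\ref{thm2}.

\section{Discussion}\label{sec:disc}

We have shown that an arbitrarily small cut-off destabilises the planar front of \eqref{pde} at large diffusivity ratio, and that the required ratio grows like $2|\ln\eps|/\ln|\ln\eps|$.

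Equation~\eqref{gain} identifies the mechanism. Near the threshold, the cut-off sits where the reactant is still depleted by a relative amount $\eta\sim2-c$. A bulge in the front reduces that depletion and so accelerates the tip. The ratio of this effect to the smoothing by diffusion of $u$ is $\eta L$. Instability therefore sets in when
\[
2-c\sim\frac1{|\ln\eps|}.
\]
That speed deficit is far larger than the Brunet--Derrida shift $\pi^2/(\ln\eps)^2$. The threshold is hence not visible in a limit at fixed $D$, where $d_\perp\to1$. It belongs to the regime in which the saddle-node of \cite{DPK,PPS} has turned into a fold that is crossed slowly.

Several questions are left open. Our results are spectral, and we have not treated the nonlinear evolution or the underlying particle system. Below the threshold, we have excluded real unstable eigenvalues at all wave numbers, but not oscillatory ones. Finally, Theorem~\ref{thm2} confines all changes of sign of $d_\perp$ in $D\ge1$ to a window of relative width $o(1/\ln L)$; we have not shown that there is only one.

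\appendix
\section{The system without cut-off}\label{app}

For $\eps=0$, any front lies on $\Gamma$ and has $Z>0$. By Lemma~\ref{orbit}, fronts therefore exist exactly for $c\ge2$, in agreement with \cite{BN}. The eigenvalue problem is \eqref{ev} on all of $\mathbb R$, with the indicator functions removed.

Since the state ahead of the front is now unstable, perturbations have to be localised. We require only that $\phi/U$ and $\psi$ be bounded. As $p<\frac12$, this includes all bounded perturbations for which $e^{\xi/2}\phi$ is bounded, which is the usual weight for pulled fronts.

\begin{prop}\label{nocut}
Let $\eps=0$, $D>0$, and $c\ge2$. For real $\lambda\ge0$ and $(\lambda,k)\ne(0,0)$, the eigenvalue problem has no non-trivial solution for which $\phi/U$ and $\psi$ are bounded.
\end{prop}

\begin{proof}
Such a solution gives a bounded solution of \eqref{rel}, with $s_1,s_2>0$. By Lemma~\ref{ric}, it satisfies \eqref{graph} on $\mathbb R$, with positive coefficients.

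As $\xi\to+\infty$, the monotone functions $p$, $q$ and $W$ converge, and $U\to0$. The limiting system is again triangular and hyperbolic. By (F1), applied at $+\infty$, the solution also satisfies \eqref{graph} near $+\infty$ with coefficients $M_i^+$ and $N_i^+$ that solve \eqref{riccati}. Here, $M_i^+$ tends to the negative root of $M^2+a_i(\infty)M=s_i$.

All terms in parentheses in \eqref{riccati} now have negative limits. Variation of constants from $+\infty$ gives $N_i^+<0$, and then $M_i^+<0$. Subtracting the two relations at a point near $+\infty$, we obtain a homogeneous linear system for $(\alpha,\beta)$ with determinant
\[
(M_1-M_1^+)(M_2-M_2^+)+(N_1-N_1^+)(N_2-N_2^+)>0.
\]
Hence, the solution is trivial.
\end{proof}

\end{document}
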